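# Testing Quantum States from Correlated Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much correlation between copies a quantum property tester can withstand. Two sources each emit $n$ systems of dimension $d$, and we must decide whether their average states are equal or $\alpha$-far in trace distance. De Palma, Fanizza, Mowry and O'Donnell showed that $n=O(d/\alpha^2)$ suffices if the systems are independent, and asked how large a subset of them may be correlated. We give a tester that tolerates a subset of size $\Omega(\min\{\alpha n,\ n^{3/2}\alpha^2/d\})$, and we prove this optimal up to a factor $O(\log^2(2n\alpha^2/d))$. The same tester is optimal up to constant factors for three other classes of sources: those of bounded total correlation, almost-i.i.d. sources, and those near a product state in quantum Wasserstein distance. We also give a polynomial-time tester whose copy complexity depends on the rank of the states rather than their dimension.

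## 1 Introduction

A basic task in quantum information is *state certification*: given many systems from a device, decide whether the device prepares the intended state. In *closeness testing*, the intended state is itself unknown and comes from a second device. With independent and identical $d$-dimensional systems, both problems take $\Theta(d/\alpha^2)$ copies at trace distance $\alpha$ [OW15, BOW19]. This is a factor of $d$ fewer than tomography needs.

Real devices drift, retain memory between runs, and occasionally fail. Assuming that the outputs are i.i.d. therefore places considerable trust in the device under test. De Palma, Fanizza, Mowry and O'Donnell [DFMO25] removed the assumption that the outputs are identical, and left correlated outputs as an open direction. They singled out inputs that are product except on a subset of the systems, and asked how large that subset can be.

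We find the limits of testing, over all possible testers, for four kinds of sources:

1. Sources that are product except on an unknown subset of $k$ systems.
2. Sources whose total correlation is at most $k$.
3. Sources with at most $k$ defects, whose locations may be in superposition.
4. Sources within quantum Wasserstein distance $\gamma n$ of a product state.

The obstacle is that the optimal testers for product sources estimate a quadratic function of the states, and a small group of correlated systems can dominate such a function. We replace it by an observable on which every system has small influence, whatever the state of the others.

### 1.1 Background: Testing Beyond Product Sources

A *source* is a state $\omega$ on registers $A_1,B_1,\dots,A_n,B_n$, each of dimension $d\ge2$. A *reference* is a product state $\pi=\bigotimes_j(\rho_j\otimes\sigma_j)$ on the same registers. We write
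$$\rho=\frac1n\sum_j\rho_j,\qquad \sigma=\frac1n\sum_j\sigma_j,\qquad \Delta=\rho-\sigma .$$
The reference is *null* if $\Delta=0$, and *far* if $\frac12\|\Delta\|_1\ge\alpha$.

Each of the four models says when a source is *compatible* with a reference (Definition 3.1). In the first two, the reference is the product of the marginals of $\omega$. A *tester* measures one copy of $\omega$ and must satisfy two requirements:

1. If $\omega$ is compatible with a null reference, it accepts with probability at least $2/3$.
2. If $\omega$ is compatible with a far reference, it rejects with probability at least $2/3$.

Certification is the case in which the tester prepares the $B$ registers itself. *Mixedness testing* is certification of $I/d$. Our upper bounds hold for closeness testing, and our lower bounds hold already for mixedness testing.

### 1.2 Our Results

In this overview, $\alpha$ is at most a small absolute constant.

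#### 1.2.1 Correlated Subsets

**Theorem 1.1 (Informal).** *Let $n\ge Cd/\alpha^2$. The largest size $k^*$ of a correlated subset that a tester can tolerate satisfies*
$$\min\Big\{\alpha n,\ \frac{n^{3/2}\alpha^2}{d}\Big\}\ \lesssim\ k^*\ \lesssim\ \min\Big\{\alpha n,\ \frac{n^{3/2}\alpha^2}{d}\log^2\frac{2n\alpha^2}{d}\Big\}.$$

Thus $k^*=\Theta(\sqrt n)$ at the i.i.d. copy complexity, and $k^*=\Theta(\alpha n)$ once $n\gtrsim d^2/\alpha^2$. Between these regimes, the displayed logarithmic gap remains. The closeness tester of [DFMO25] tolerates only $O(\alpha n/\sqrt d)$ correlated systems (Section 1.3), so we gain a factor of up to $\sqrt d$.

#### 1.2.2 Correlations Among All Systems

In the other three models our bounds match up to constants.

**Theorem 1.2 (Informal).** *For sources within Wasserstein distance $\gamma n$ of their reference, where $\gamma\le c\alpha$, the copy complexity is*
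$$n=\underbrace{\Theta\Big(\frac{d}{\alpha^2}\Big)}_{\text{i.i.d. cost}}+\underbrace{\Theta\Big(\frac{\gamma^2d^2}{\alpha^4}\Big)}_{\text{cost of correlation}} .$$
*No tester exists if $\gamma\ge3\alpha$.*

This model includes an adversary who applies an arbitrary joint channel to $\gamma n$ of the systems.

**Theorem 1.3 (Informal).** *For sources with total correlation at most $k$, and for sources with at most $k$ defects, the copy complexity is*
$$n=\Theta\Big(\frac{d\sqrt{1+k}+k}{\alpha^2}\Big).$$

#### 1.2.3 Efficient Testing

The tester behind these theorems takes exponential time. A slightly stronger restriction on $\gamma$ allows an efficient one.

**Theorem 1.4 (Informal).** *If $\Delta$ has rank at most $r$ and $\gamma\le c\alpha/\log(4r)$, then $n=O(r/\alpha^2+\gamma^2r^2/\alpha^4)$ copies and $\mathrm{poly}(n,\log d)$ gates suffice in the Wasserstein model.*

One may always take $r=d$. The copy bound is optimal for every $r\ge2$, by Theorem 1.2 in dimension $r$.

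### 1.3 Techniques

**First Attempts.** The closeness testers of [BOW19, DFMO25] estimate $\operatorname{Tr}\Delta^2$ and reject when it exceeds $\Theta(\alpha^2/d)$. Place $k$ of the $A$ registers in one common, uniformly random basis state, and let all other registers be maximally mixed. Every marginal is $I/d$, so this source should be accepted. But it is a mixture of product states with $\operatorname{Tr}\Delta^2\ge k^2/(2n^2)$, and so it is rejected once $k\gg\alpha n/\sqrt d$.

**Intuition: Large Eigenvalues Should Saturate.** This example creates one large eigenvalue of $\Delta$. To limit its effect, we replace $\sum_i\lambda_i^2$ by $\sum_i(1-\cos s\lambda_i)$. We estimate this sum by passing an auxiliary register through a sequence of partial swaps, one with each input register, and then taking its partial trace.

A partial trace can multiply operator norms by $d$. Here it does not, because the auxiliary register meets each input only once. The resulting observable has Lipschitz constant $O(s/n)$ in every dimension. This one bound controls both its variance and its response to correlations.

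**A Copy-Optimal Tester via an Operator Soft Maximum.** Frequencies $s\approx\sqrt n$ detect differences that are spread over many eigenvalues. In the remaining case, $\Delta$ has a low-rank witness. The candidate witnesses do not commute, so we combine them through the logarithm of a sum of exponentials. Operator monotonicity of the logarithm shows that this observable is Lipschitz too.

**A Computationally Efficient Tester via Multiple Frequencies.** Logarithmically many frequency scales can replace the soft maximum. The observable is then a short linear combination of products of partial swaps.

**Lower Bounds.** Three of our lower bounds come from one relative entropy estimate. For correlated subsets, we build sources from groups of identical Haar-random pure states. Many small groups move the average far from $I/d$. By matching moments of the group sizes, we make them indistinguishable from a few large groups that occupy a small subset.

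### 1.4 Related Work

The i.i.d. rates are due to O'Donnell and Wright [OW15] and to Bădescu, O'Donnell and Wright [BOW19]. O'Donnell and Wadhwa [OW25] give instance-dependent bounds. The closest work to ours is [DFMO25], which treats non-identical product sources.

Fawzi, Kueng, Markham and Oufkir [FKMO24] allow arbitrary correlations, but learn about a held-out system conditioned on the measurement outcomes, rather than about the average marginal. Navarro and Zambrano [NZ26] certify linear properties without independence. Aliakbarpour, Braverman, Chia and Liu [ABCL25] let an adversary alter the *outcomes* of non-adaptive single-copy measurements. In that model an error of order $\gamma\sqrt d$ is unavoidable.

Sources with defects come from Renner's exponential de Finetti theorem [Ren07], and were developed for mixed states in [MSR26]. The quantum Wasserstein distance is due to De Palma, Marvian, Trevisan and Lloyd [DMTL21]. Wasserstein almost-i.i.d. sources were introduced in [GDL26], where they are shown to include sources with few defects. Asymptotic rates for such sources are studied in [GDDL26, GLHL26]. Our concern is the dependence on dimension at finite $n$.

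Classical testing under corruption is studied in [ASZ21, Nar22, CHLLN23]. Theorem 1.2 has the form of the rate for Gaussian mean testing under adaptive corruption in $d^2$ dimensions [Nar22, CHLLN23].

Several of our ingredients have precedents. Partial swaps underlie density matrix exponentiation [LMR14], and their traced product is the transfer matrix of the Heisenberg spin chain. Characteristic functions were used to analyze classical closeness testers in [CS22]. Transport arguments for robust lower bounds appear in [ASZ21, ABCL25]. Moment matching is a standard lower-bound method, both classically [WY16, CJKL22] and for quantum spectra [Wan26].

## 2 Preliminaries

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, and $\operatorname{Re}X=(X+X^\dagger)/2$. Relative entropy $D(\cdot\|\cdot)$ is in nats, and $\log$ has base two.

### 2.1 Lipschitz Observables

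**Definition 2.1 ([DMTL21]).** For a Hermitian $H$ on $N$ registers, let
$$\|H\|_L=2\max_j\min_{H_j}\|H-H_j\|,$$
where $H_j$ ranges over Hermitian operators that act as the identity on register $j$. The Wasserstein distance is
$$W_1(\omega,\pi)=\max\{\operatorname{Tr}H(\omega-\pi):\|H\|_L\le1\}.$$

The seminorm $\|\cdot\|_L$ is invariant under permutations of the registers.

### 2.2 Useful Facts on Product States

**Fact 2.2 (Quantum Marton inequality, [DMTL21]).** *If $\pi$ is a product state on $N$ registers, then $W_1(\omega,\pi)\le\sqrt{N\,D(\omega\|\pi)/2}$ for every state $\omega$.*

For a product state $\pi=\bigotimes_j\pi_j$, fix a purification $|\psi_j\rangle$ of each $\pi_j$, and put $Q_j=I-|\psi_j\rangle\langle\psi_j|$. The next bound is known; see the quantum Efron–Stein inequality of [DFMO25].

**Lemma 2.3.** *If $\pi$ is a product state on $N$ registers, then $\operatorname{Var}_\pi(H)\le N\|H\|_L^2/4$.*

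*Proof.* Let $\Psi=\bigotimes_j\psi_j$. We have $I-|\Psi\rangle\langle\Psi|\preceq\sum_jQ_j$ and $Q_jH_j\Psi=0$. Hence
$$\operatorname{Var}_\pi(H)=\|(I-|\Psi\rangle\langle\Psi|)H\Psi\|^2\le\sum_j\|Q_j(H-H_j)\Psi\|^2\le N\|H\|_L^2/4.\qquad\square$$

## 3 From Correlated Sources to Product Sources

This section reduces all four problems to finding a Lipschitz observable whose mean separates null references from far ones.

**Definition 3.1.** A source $\omega$ is compatible with a reference $\pi$ under the following conditions.

- *Subset model.* The reference is the product of the marginals $\omega_j$, and $\omega=\omega_S\otimes\bigotimes_{j\notin S}\omega_j$ for some set $S$ of at most $k$ registers.
- *Total correlation model.* The reference is the product of the marginals, and $D(\omega\|\pi)\le k$.
- *Defect model.* Some extension of $\omega$ to the purifying registers is supported on the spectral subspace $\{\sum_jQ_j\le k\}$. Here $k$ is an integer.
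- *Wasserstein model.* $W_1(\omega,\pi)\le\gamma n$.

For an i.i.d. reference, the defect model gives the generalized almost-i.i.d. states of [MSR26].

**Proposition 3.2.** *The first three models are contained in the Wasserstein model with $\gamma=k/n$, $\gamma=\sqrt{k/n}$ and $\gamma=2\sqrt{k/n}$, respectively.*

*Proof.* The second claim is Fact 2.2 with $N=2n$. For the others, let $\|H\|_L\le1$. If two states agree after register $j$ is discarded, they give $H_j$ the same mean. Their means of $H$ therefore differ by at most their trace distance.

In the subset model, replace the registers in $S$, one at a time, by fresh copies of $\pi_j$. This turns $\omega$ into $\pi$ in at most $k$ steps, each of which changes the mean by at most one.

In the defect model (compare [GDL26]), start from the extension and let $q_j$ be the mean of $Q_j$, so that $\sum_jq_j\le k$. Replace each register, together with its purifying register, by $\psi_j$. Earlier replacements leave $q_j$ unchanged.

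Write a purification of the current state as $\Phi=\sqrt{1-q_j}\,\psi_j\otimes u+Q_j\Phi$, with $u$ a unit vector. After the replacement, the state dominates $(1-q_j)|\psi_j\otimes u\rangle\langle\psi_j\otimes u|$. Its overlap with $|\Phi\rangle\langle\Phi|$ is thus at least $(1-q_j)^2$, and the step moves the state by at most $\sqrt{2q_j}$ in trace distance. By Cauchy–Schwarz, $\sum_j\sqrt{2q_j}\le2\sqrt{nk}$. $\square$

From now on, put $\zeta=\gamma+n^{-1/2}$.

**Lemma 3.3 (Robust concentration).** *Suppose $\|H\|_L\le K/n$ and $W_1(\omega,\pi)\le\gamma n$ for a reference $\pi$. With probability at least $9/10$, measuring $H$ on $\omega$ gives an outcome $h$ with $|h-\operatorname{Tr}\pi H|<20K\zeta$.*

*Proof.* Let $f(x)=x^2/(1+x^2)=1-\operatorname{Re}(1+ix)^{-1}$. The resolvent identity gives $\|f(X)-f(Y)\|\le\|X-Y\|$ for Hermitian $X,Y$. Put $w=20K\zeta$ and $F=f((H-\operatorname{Tr}\pi H)/w)$. Then $\|F\|_L\le K/(nw)$, and Lemma 2.3 gives $\operatorname{Tr}\pi F\le K^2/(2nw^2)$. Since $f(x)\ge1/2$ for $|x|\ge1$, the failure probability is at most
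$$2\operatorname{Tr}\omega F\le\frac{K^2}{nw^2}+\frac{2K\gamma}{w}=\frac{1}{400\,n\zeta^2}+\frac{\gamma}{10\,\zeta}\le\frac1{10}.\qquad\square$$

## 4 Closeness Testing for Correlated Sources

Both testers use the following statistic. Number the registers $A_1,B_1,A_2,\dots$ as $1,\dots,2n$. Let $\epsilon_j=1$ on $A$ registers and $\epsilon_j=-1$ on $B$ registers. Add an auxiliary register $0$, and let $S_{ij}$ swap registers $i$ and $j$. Define
$$V_t=\operatorname{Tr}_0\prod_{j=1}^{2n}(I+it\epsilon_jS_{0j}),\qquad T_s=\operatorname{Sym}\big(dI-\operatorname{Re}V_{s/n}\big).$$
The product runs from left to right. The map $\operatorname{Sym}$ averages over independent permutations of the $A$ registers and of the $B$ registers. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\Delta$, in order of decreasing absolute value.

**Lemma 4.1 (Guarantees of the statistic).** *Let $n\ge4$ and $0\le s\le\sqrt n$. Then $\|T_s\|_L\le6s/n$, and every reference $\pi$ satisfies*
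$$\Big|\operatorname{Tr}\pi T_s-\sum_i(1-\cos s\lambda_i)\Big|\le\frac{41s^2}{n}.$$

*Proof.* Put $t=s/n$, so that $(1+t^2)^n\le e$.

*Lipschitz constant.* Fix $j$. Let $L$ and $R$ be the products of the factors before and after the $j$th. Write $L=\sum_{a,x}|a\rangle\langle x|_0\otimes L_{ax}$, and similarly for $R$. The blocks of $L$ and of $R$ act on disjoint registers, so they commute. Using $S_{0j}=\sum_{x,y}|x\rangle\langle y|_0\otimes|y\rangle\langle x|_j$, we obtain
$$\operatorname{Tr}_0(LS_{0j}R)=\sum_{a,x,y}|y\rangle\langle x|_j\otimes R_{ya}L_{ax}=R^{[j]}L^{[j]},\tag{1}$$
where the superscript means that register $j$ takes the place of register $0$. Consequently
$$V_t=\operatorname{Tr}_0(LR)+it\epsilon_jR^{[j]}L^{[j]}.$$
The first term acts as the identity on register $j$. Each factor $I\pm itS$ has norm $\sqrt{1+t^2}$, so the second term has norm at most $et$. Taking real parts and symmetrizing gives $\|T_s\|_L\le2et\le6s/n$.

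*Mean.* Each input register occurs in one factor, and averaging $S_{0j}$ over a state of register $j$ yields that state as an operator on register $0$. Therefore
$$\operatorname{Tr}\pi\operatorname{Sym}(V_t)=\mathbb E_{a,b}\operatorname{Tr}\prod_{j=1}^n(I+it\rho_{a(j)})(I-it\sigma_{b(j)}),\tag{2}$$
where $a,b$ are independent uniform permutations. Let $X=(I+it\rho)(I-it\sigma)$. Lemma A.1 shows that (2) is within $2e(e^2-1)nt^2$ of $\operatorname{Tr}X^n$.

Now $X=I+it\Delta+t^2\rho\sigma$ and $\|X\|\le1+t^2$. Since $\operatorname{Tr}\Delta^2\le2$,
$$\|X-e^{it\Delta}\|_1\le t^2\|\rho\sigma\|_1+\tfrac12t^2\operatorname{Tr}\Delta^2\le2t^2.$$
Telescoping gives $|\operatorname{Tr}X^n-\operatorname{Tr}e^{is\Delta}|\le2e\,nt^2$. The two errors sum to $2e^3nt^2\le41s^2/n$. $\square$

We remove the oscillation by averaging over frequencies. For $0<u\le\sqrt n$, let
$$G_u=\frac1{u^2}\int_0^uT_s\,ds,\qquad \phi_u=\frac1u\sum_i\Big(1-\frac{\sin u\lambda_i}{u\lambda_i}\Big).$$
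Lemma 4.1 and the inequality $1-\frac{\sin x}{x}\ge\frac17\min\{x^2,1\}$ give
$$\|G_u\|_L\le\frac3n,\qquad|\operatorname{Tr}\pi G_u-\phi_u|\le\frac{14}{\sqrt n},\qquad\phi_u\ge\frac17\sum_i\min\Big\{u\lambda_i^2,\frac1u\Big\}.\tag{3}$$
For a null reference, $\phi_u=0$.

### 4.1 A Copy-Optimal Tester

**Theorem 4.2.** *There is an absolute constant $C$ such that Algorithm 1 is a tester in the Wasserstein model whenever*
$$\gamma\le\frac\alpha C\qquad\text{and}\qquad n\ge C\Big(\frac d{\alpha^2}+\frac{\gamma^2d^2}{\alpha^4}\Big).$$

With Proposition 3.2, this gives the testers claimed in Theorems 1.1–1.3.

> **Algorithm 1: Testing via an operator soft maximum**
>
> 1. Set $r=\min\{d,\lfloor n\alpha^2/(1400d)\rfloor\}$, $\beta=\alpha/10$, and $\tau=\frac1{20000}\min\{\alpha,\sqrt n\,\alpha^2/d\}$.
> 2. Let $\mathcal O$ be a $\frac14$-net, in operator norm, of the Hermitian contractions of rank at most $r$, with $0\in\mathcal O$ and $|\mathcal O|\le e^{14dr}$.
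> 3. Define
> $$Z=\frac1{|\mathcal O|}\sum_{O\in\mathcal O}\ \bigotimes_{j=1}^{2n}e^{\beta\epsilon_jO},\qquad M=\frac{\ln Z}{\beta n}.$$
> 4. Measure $H=G_{\sqrt n}+(\tau/\alpha)M$. Reject if the outcome exceeds $\tau/4$, and accept otherwise.

To see that the net exists, write each such contraction as $XY^\dagger$, where $X,Y$ are $d\times r$ contractions. By the volume bound, these matrices have a $\frac1{16}$-net of size at most $33^{2dr}$. Products of net points cover our set by $33^{4dr}$ balls of radius $\frac18$. Take one member of the set from each ball that meets it, and add $0$.

**Lemma 4.3 (Soft maximum).** *We have $\|M\|_L\le2/n$, and every reference $\pi$ satisfies*
$$\Big|\operatorname{Tr}\pi M-\max_{O\in\mathcal O}\operatorname{Tr}O\Delta\Big|\le\frac\alpha{10}.$$

*Proof.* Let $Z_j$ be $Z$ with every factor on register $j$ replaced by $I$. Then $e^{-\beta}Z_j\preceq Z\preceq e^\beta Z_j$. The logarithm is operator monotone, so $\|\ln Z-\ln Z_j\|\le\beta$. This proves the Lipschitz bound.

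For each $O\in\mathcal O$, we have $Z\succeq|\mathcal O|^{-1}\bigotimes_je^{\beta\epsilon_jO}$. Operator monotonicity now gives
$$\operatorname{Tr}\pi M\ge\operatorname{Tr}O\Delta-\frac{14dr}{\beta n}\ge\operatorname{Tr}O\Delta-\frac\alpha{10}.$$
For the other direction, apply Jensen's inequality and then Hoeffding's lemma on each register:
$$\operatorname{Tr}\pi\ln Z\le\ln\operatorname{Tr}\pi Z\le\beta n\max_{O\in\mathcal O}\operatorname{Tr}O\Delta+n\beta^2.\qquad\square$$

*Proof of Theorem 4.2.* For large enough $C$, the hypotheses give $r\ge1$ and $\zeta\le\tau/700$. By (3) and Lemma 4.3, $\|H\|_L\le4/n$. By Lemma 3.3, the outcome is within $80\zeta$ of $\operatorname{Tr}\pi H$ with probability at least $9/10$. Assume that this happens.

**Completeness.** If $\Delta=0$, then $\operatorname{Tr}\pi H\le14\zeta+\tau/10$. The outcome is at most $94\zeta+\tau/10<\tau/4$.

**Soundness.** Suppose $\|\Delta\|_1\ge2\alpha$. It suffices to show that $\operatorname{Tr}\pi H\ge0.4\tau-14\zeta$, because $0.4\tau-94\zeta>\tau/4$.

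First suppose $\sum_{i\le r}|\lambda_i|\ge\|\Delta\|_1/2$. Take the sign of $\Delta$ on its first $r$ eigenvectors, and approximate it by $O\in\mathcal O$. Then $\operatorname{Tr}O\Delta\ge\|\Delta\|_1/4\ge\alpha/2$, and so $\operatorname{Tr}\pi M\ge0.4\alpha$. Since $\phi_{\sqrt n}\ge0$, the claim follows.

Otherwise $\sum_{i>r}|\lambda_i|>\alpha$. In particular $r<d$, so $r\ge n\alpha^2/(2800d)$. We use (3) in one of two ways.

- If $|\lambda_r|\ge n^{-1/2}$, the first $r$ eigenvalues give $\phi_{\sqrt n}\ge r/(7\sqrt n)\ge\tau$.
- If $|\lambda_r|<n^{-1/2}$, the remaining eigenvalues and Cauchy–Schwarz give $\phi_{\sqrt n}\ge\sqrt n\,\alpha^2/(7d)\ge\tau$.

Since $0\in\mathcal O$, we have $\operatorname{Tr}\pi M\ge-\alpha/10$. Hence $\operatorname{Tr}\pi H\ge0.9\tau-14\zeta$. $\square$

### 4.2 A Computationally Efficient Tester

**Theorem 4.4.** *There is an absolute constant $C$ such that, under the promise $\operatorname{rank}\Delta\le r$, Algorithm 2 is a tester in the Wasserstein model whenever*
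$$\gamma\le\frac{\alpha}{C\log(4r)}\qquad\text{and}\qquad n\ge C\Big(\frac r{\alpha^2}+\frac{\gamma^2r^2}{\alpha^4}\Big).$$
*It can be implemented with $\mathrm{poly}(n,\log d)$ gates.*

> **Algorithm 2: Testing via multiple frequencies**
>
> 1. Set $m=\log(4r)$ and $\tau=\min\{\sqrt n\,\alpha^2/(7r),\ \alpha/(28m)\}$.
> 2. Let $\mathcal U$ consist of the numbers $2^\ell/\alpha$, for $\ell=0,1,\dots$, that are at most $\min\{\sqrt n,2r/\alpha\}$.
> 3. Measure $H=G_{\sqrt n}+\frac1m\sum_{u\in\mathcal U}G_u$ to accuracy $n^{-1/2}$.
> 4. Reject if the outcome exceeds $\tau/2$, and accept otherwise.

*Proof.* Since $|\mathcal U|\le m$, we have $\|H\|_L\le6/n$. Put $\phi=\phi_{\sqrt n}+\frac1m\sum_{u\in\mathcal U}\phi_u$. By (3) and Lemma 3.3, an exact measurement of $H$ is within $148\zeta$ of $\phi$ with probability at least $9/10$. As $m\le3\sqrt r$, a large enough $C$ ensures $148\zeta\le\tau/4$.

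**Completeness.** If $\Delta=0$, then $\phi=0$, and the algorithm accepts.

**Soundness.** Suppose $\|\Delta\|_1\ge2\alpha$. We show that $\phi\ge\tau$. If the eigenvalues with $|\lambda_i|<n^{-1/2}$ have total absolute value at least $\alpha$, then $\phi_{\sqrt n}\ge\sqrt n\,\alpha^2/(7r)$.

Otherwise, the eigenvalues with $|\lambda_i|\ge\max\{n^{-1/2},\alpha/(2r)\}$ have total absolute value at least $\alpha/2$. For each of them, put $x_i=\min\{|\lambda_i|,\alpha\}$. Some $u\in\mathcal U$ satisfies $1/(2x_i)<u\le1/x_i$, and for this $u$ we have $\min\{u\lambda_i^2,1/u\}\ge x_i/2$. Therefore
$$\sum_{u\in\mathcal U}\phi_u\ge\frac1{14}\sum_ix_i\ge\frac\alpha{28}.$$

**Running time.** Applying (1) repeatedly to the last factor of the product gives
$$V_t-dI=it\sum_{j=1}^{2n}\epsilon_j\prod_{l<j}(I+it\epsilon_lS_{jl}).$$
Each product on the right is a scalar of size at most $e$ times a product of partial-swap unitaries. Thus $T_s$ is a linear combination of unitaries of total weight at most $2es$, and $H$ is such a combination of total weight at most $2e$.

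The derivative of $T_s$ in $s$ has norm $\mathrm{poly}(n)$. The integrals can therefore be discretized to any inverse-polynomial accuracy with polynomially many points. Partial swaps, controlled permutations, and the superposition over the terms all take $\mathrm{poly}(n,\log d)$ gates.

Standard simulation of linear combinations of unitaries [LC19] then implements $e^{iyH}$, for $|y|\le\mathrm{poly}(n)$, to inverse-polynomial error with $\mathrm{poly}(n,\log d)$ gates. Phase estimation performs step 3 with failure probability at most $1/20$. $\square$

## 5 Lower Bounds

Throughout this section, the $B$ registers are independent and maximally mixed, and we omit them from the notation.

### 5.1 Total Correlation, Wasserstein Distance, and Defects

**Theorem 5.1.** *Let $\alpha\le1/3$. In the total correlation and defect models, mixedness testing requires $n=\Omega((d\sqrt{1+k}+k)/\alpha^2)$. In the Wasserstein model, it requires $\gamma<3\alpha$ and $n=\Omega(d/\alpha^2+\gamma^2d^2/\alpha^4)$.*

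*Proof.* We begin with the usual hard ensemble and its second-moment bound [OW15, OW25]. Let $P$ be diagonal, with $\lfloor d/2\rfloor$ entries equal to each of $+1$ and $-1$, and one zero if $d$ is odd. For a Haar-random unitary $U$, put
$$\rho_U=\frac{I+3\alpha UPU^\dagger}{d},\qquad\bar\rho_m=\mathbb E_U\,\rho_U^{\otimes m},\qquad D_m=D\big(\bar\rho_m\,\|\,(I/d)^{\otimes m}\big).$$
Every $\rho_U^{\otimes n}$ is far, so a tester rejects $\bar\rho_n$ with probability at least $2/3$.

The function $X(U)=\operatorname{Tr}(PUPU^\dagger)$ has mean zero and satisfies $|X|\le d$. It is $2\sqrt d$-Lipschitz in Hilbert–Schmidt norm. A centered $L$-Lipschitz function $F$ on the unitary group satisfies $\mathbb Ee^{\lambda F}\le e^{O(\lambda^2L^2/d)}$ [MM13]. Hence
$$D_m\le\ln\big(d^m\operatorname{Tr}\bar\rho_m^2\big)=\ln\mathbb E\Big(1+\frac{9\alpha^2X}{d}\Big)^m\le\min\Big\{9m\alpha^2,\ O\Big(\frac{m^2\alpha^4}{d^2}\Big)\Big\}.\tag{4}$$
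A tester must accept $(I/d)^{\otimes n}$, so Pinsker's inequality forces $D_n>1/100$.

**Total correlation and Wasserstein distance.** All marginals of $\bar\rho_n$ equal $I/d$. If $D_n\le k$, then $\bar\rho_n$ is compatible with a null reference in the total correlation model. If $D_n\le\gamma^2n$, the same holds in the Wasserstein model, by Fact 2.2. A tester therefore requires $D_n>k$ or $D_n>\gamma^2n$, respectively. The claims follow from (4).

**Defects.** Purify each $I/d$ by a maximally entangled state, and purify $\bar\rho_n$ by
$$\Phi=(\sqrt{\bar\rho_n}\otimes I)\sum_{x\in[d]^n}|x\rangle|x\rangle.$$
Let $\xi_j$ be $\bar\rho_n$ with register $j$ replaced by $I/d$, and let $\Phi_j$ be its purification of the same form. Then $Q_j\Phi_j=0$ and $\langle\Phi_j|\Phi\rangle=\operatorname{Tr}\sqrt{\xi_j}\sqrt{\bar\rho_n}$. The Rényi divergence of order $1/2$ is at most the relative entropy, so
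$$\|Q_j\Phi\|^2\le1-|\langle\Phi_j|\Phi\rangle|^2\le D(\bar\rho_n\|\xi_j)=D_n-D_{n-1}.$$
Strong subadditivity and permutation invariance show that the increments $D_m-D_{m-1}$ are nondecreasing. Thus $\sum_jQ_j$ has mean at most $n(D_n-D_{n-1})\le D_{2n}$ in $\Phi$.

Suppose $D_{2n}\le(k+1)/100$. By Markov's inequality, $\Phi$ has weight at most $1/100$ outside $\{\sum_jQ_j\le k\}$. Projecting onto this subspace and normalizing gives a source with $k$ defects within trace distance $1/10$ of $\bar\rho_n$. The tester must accept this source, which is a contradiction. Hence $D_{2n}>(k+1)/100$, and (4) completes the proof. $\square$

### 5.2 Correlated Subsets

**Theorem 5.2.** *There is an absolute constant $C$ such that, for $\alpha\le10^{-5}$ and $n\ge d/\alpha^2$, no mixedness tester exists in the subset model if*
$$k\ge C\min\Big\{\alpha n,\ \frac{n^{3/2}\alpha^2}{d}\log^2\frac{2n\alpha^2}{d}\Big\}.$$

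In this subsection, $\psi$ is a Haar-random rank-one projector, $Y=\psi-I/d$, and $\operatorname{Sym}$ averages over all permutations of the registers in its argument. A *group* of size $g$ consists of $g$ registers in the state $\psi^{\otimes g}$.

We need three lemmas. The first shows that a group, hidden among maximally mixed registers, depends on its size almost as a low-degree polynomial.

**Lemma 5.3.** *Let $L\ge n/2$. For integers $0\le g\le\sqrt n/4$, put $\Gamma_g=\operatorname{Sym}\big(\mathbb E\psi^{\otimes g}\otimes(I/d)^{\otimes(L-g)}\big)$. There are operators $X_j$, independent of $g$ and with $X_1=0$, such that*
$$\Gamma_g=\sum_j\binom gjX_j\qquad\text{and}\qquad\binom gj\|X_j\|_1\le\sqrt2\Big(\frac{2g}{\sqrt n}\Big)^j.$$

*Proof.* Expanding $\psi=I/d+Y$ gives the identity with $X_j=\operatorname{Sym}(\mathbb EY^{\otimes j}\otimes(I/d)^{\otimes(L-j)})$. Since $\mathbb EY=0$, we have $X_1=0$.

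Since $Y$ is traceless, the terms of $X_j$ that belong to different $j$-element sets of registers are orthogonal. Let $\eta=d\operatorname{Tr}\psi\psi'$ for independent $\psi,\psi'$. Then $\mathbb E\eta^j=d^j/\binom{d+j-1}{j}\le j!$ and $|\eta-1|^j\le\eta^j+1$. It follows that
$$\|X_j\|_1^2\le d^L\|X_j\|_2^2=\binom Lj^{-1}\mathbb E(\eta-1)^j\le2\,j!\binom Lj^{-1}.$$
For $j\le g$, use $\binom gj\le g^j/j!$ and $\binom Lj\ge(n/4)^j/j!$. For $j>g$ there is nothing to prove. $\square$

The second lemma matches the moments of the group sizes.

**Lemma 5.4.** *Let $b,h,J$ be positive integers with $2\le b\le h/10$. There are distributions $P_0$ on $\{0\}\cup[h,J^2h]$ and $P_1$ on $\{0,b\}\cup[h,J^2h]$, both supported on integers, such that:*

1. *$P_1(b)=1/2$;*
2. *$\mathbb E[g\,\mathbf 1_{g\ge h}]\le2b^2/h$ under both distributions;*
3. *$\mathbb E_{P_0}\binom gj=\mathbb E_{P_1}\binom gj$ for $2\le j\le J+1$;*
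4. *$\sum_g|P_1(g)-P_0(g)|\,g^2\le\frac32Jb^2$.*

*Proof.* Take nodes $z_i=i^2h$ for $1\le i\le J$. Let $\ell_i$ be the Lagrange weights for evaluating a polynomial of degree less than $J$ at $b$. Since $0\le b\le h$,
$$|\ell_i|\le\prod_{l\ne i}\frac{l^2}{|l^2-i^2|}=\frac{2(J!)^2}{(J-i)!\,(J+i)!}\le2.$$
Put $w_i=\ell_i\frac{b(b-1)}{z_i(z_i-1)}$, so that $|w_i|\le2b^2/z_i^2$. Every polynomial $p$ of degree at most $J+1$ with $p(0)=p(1)=0$ satisfies $p(b)=\sum_iw_ip(z_i)$.

Set $P_0(z_i)=\frac12\max\{w_i,0\}$, $P_1(z_i)=\frac12\max\{-w_i,0\}$ and $P_1(b)=\frac12$. Put the remaining mass at $0$, which is possible because $\sum_i|w_i|\le1$. Property 3 is the interpolation identity for $p(g)=\binom gj$. Properties 2 and 4 follow from $\sum_i|w_i|z_i\le4b^2/h$ and $\sum_i|w_i|z_i^2\le2Jb^2$. $\square$

The third lemma shows that many small groups move the average state.

**Lemma 5.5.** *Let $W=Y_1+\dots+Y_\ell$ be a sum of $\ell\ge d$ independent copies of $Y$. Then $\|W\|_1\ge\sqrt{\ell d}/12$ with probability at least $1-144/d$.*

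*Proof.* We have $\mathbb EY^2=(1-1/d)I/d$ and $\operatorname{Tr}Y^4\le1$. Thus $\mathbb E\operatorname{Tr}W^2\ge\ell/2$. Expanding the fourth power and using $|\operatorname{Tr}Y_1Y_2Y_1Y_2|\le\operatorname{Tr}Y_1^2Y_2^2$ gives
$$\mathbb E\operatorname{Tr}W^4\le\ell+3\ell^2/d\le4\ell^2/d.$$
By Hölder's inequality,
$$\mathbb E\|W\|_1\ge\frac{(\mathbb E\operatorname{Tr}W^2)^{3/2}}{(\mathbb E\operatorname{Tr}W^4)^{1/2}}\ge\frac{\sqrt{\ell d}}6.$$
Changing one summand changes $\|W\|_1$ by at most $2$, so its variance is at most $\ell$. Chebyshev's inequality finishes the proof. $\square$

*Proof of Theorem 5.2.* Put $x=n\alpha^2/d\ge1$ and $\kappa=\sqrt{x/d}\,\log^2(2x)$. The hypothesis reads $k\ge C\alpha n\min\{1,\kappa\}$.

Place $\lceil2\alpha n\rceil$ registers in one common random basis state, and leave the others maximally mixed. This source has maximally mixed marginals, yet it is a mixture of far product states. So no tester exists for $k\ge3\alpha n$. We may therefore assume that $\kappa$ is below a small absolute constant.

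**Parameters.** Set
$$b=\lceil2\cdot10^6x\rceil,\qquad J=\lceil2\log(10b)\rceil,\qquad h=\Big\lfloor\frac{\sqrt n}{4J^2}\Big\rfloor,\qquad m=\Big\lfloor\frac n{100b}\Big\rfloor.$$
Observe that $d\ge\kappa^{-2}$ and $bJ^2/\sqrt n=O(\alpha\kappa)$. For small $\kappa$ and large $C$, we obtain
$$d\ge20000,\qquad b/h\le\alpha/10,\qquad nb/h\le k.$$
The choice of $J$ gives $Jb2^{-J}\le1/10$. The bound on $\alpha$ gives $m\ge n/(200b)\ge4d$.

For sizes $g_1,\dots,g_m$ with sum at most $n$, define
$$\Omega(g_1,\dots,g_m)=\operatorname{Sym}\Big(\bigotimes_{i=1}^m\mathbb E\psi_i^{\otimes g_i}\otimes(I/d)^{\otimes(n-\sum_ig_i)}\Big).$$
If the sum exceeds $n$, let this state be maximally mixed. For $a\in\{0,1\}$, let $\Omega_a$ be its mean over independent sizes drawn from the distribution $P_a$ of Lemma 5.4.

Call a group *large* if its size is at least $h$. Under either distribution, the large groups have expected total size at most $nb/(50h)$. With probability at least $0.98$, their total size is therefore at most $nb/h$.

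**The tester accepts $\Omega_0$.** Under $P_0$, every nonempty group is large. With probability at least $0.98$, the groups occupy at most $\min\{k,n\}$ registers. Fix such sizes and a permutation, but keep the average over the $\psi_i$. The resulting source is product outside the groups, and all its marginals equal $I/d$. Hence a tester accepts $\Omega_0$ with probability at least $0.98\cdot\frac23>0.65$.

**The tester rejects $\Omega_1$.** Now fix the $\psi_i$ as well. When the large groups have total size at most $nb/h$, all groups fit, and the source is a product state with $\Delta=\frac1n\sum_ig_iY_i$. The large groups contribute at most $2b/h\le\alpha/5$ in trace norm.

With probability at least $0.99$, at least $m/4$ groups have size $b$. Given this, Lemma 5.5 shows that with probability at least $0.99$ their contribution has trace norm at least
$$\frac bn\cdot\frac{\sqrt{md}}{24}\ge\frac1{24}\sqrt{\frac{bd}{200n}}\ge4\alpha.$$
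The product state is thus far with probability at least $0.96$. A tester accepts $\Omega_1$ with probability at most $1-0.96\cdot\frac23=0.36$.

**The two states are close.** Change the distribution of the sizes from $P_0$ to $P_1$, one group at a time. In each step, condition on the other sizes. They are independent, each is at most $\sqrt n/4$, and their sum has mean at most $mb\le n/100$. By the Chernoff bound, their sum exceeds $n/2$ with probability at most $2^{-2\sqrt n}$.

Outside that event, $L\ge n/2$ registers remain. As a function of the current size $g$, the state is a fixed channel applied to $\Gamma_g$. In the expansion of Lemma 5.3, the terms with $j\le J+1$ have the same mean under $P_0$ and $P_1$. This is immediate for $j=0$, follows from $X_1=0$ for $j=1$, and is property 3 for the rest.

The remaining terms have total trace norm at most
$$\sqrt2\sum_{j\ge J+2}\Big(\frac{2g}{\sqrt n}\Big)^j\le\frac{12g^2}{n}\,2^{-J}.$$
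By property 4, the step changes the conditional state by at most $18Jb^22^{-J}/n$ in trace norm. Summing over the $m$ steps gives
$$\|\Omega_1-\Omega_0\|_1\le0.18\,Jb2^{-J}+2m\,2^{-2\sqrt n}\le0.02.$$
This contradicts the gap between the two acceptance probabilities. $\square$

Two questions remain open. One is the exact logarithmic factor in Theorem 1.1. The other is whether a polynomial-time tester can attain the optimal copy complexity for all $\gamma\le c\alpha$.

## A Missing Proofs of Section 4

It remains to show that, after symmetrization, non-identical states can be replaced by their averages.

**Lemma A.1.** *Let $0\le t\le1/2$ and $nt^2\le1$. For independent uniform permutations $a,b$ of $[n]$,*
$$\Big|\mathbb E\operatorname{Tr}\prod_{j=1}^n(I+it\rho_{a(j)})(I-it\sigma_{b(j)})-\operatorname{Tr}\big((I+it\rho)(I-it\sigma)\big)^n\Big|\le2e(e^2-1)\,nt^2.$$

*Proof.* Write $\rho_j=\rho+\delta_j$ and $\sigma_j=\sigma+\delta_j'$. Each family of deviations sums to zero. Every deviation has operator norm at most $1$ and trace norm at most $2$.

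Expand the product in the deviations. The term containing none of them is the trace being subtracted. Any other term selects $p$ positions of type $A$ and $q$ positions of type $B$. Up to a phase, it is $t^{p+q}$ times a multilinear function of the selected deviations. For any choice of indices, repeated or not, Hölder's inequality bounds this function by $2(1+t^2)^n\le2e$.

The selected $A$ indices form a uniform tuple $v$ of $p$ distinct elements of $[n]$. We use the identity
$$\mathbf 1\{v_1,\dots,v_p\text{ are distinct}\}=\sum_{\nu\in S_p}\operatorname{sgn}(\nu)\,\mathbf 1\{v\circ\nu=v\}.$$
A permutation $\nu$ with a fixed point contributes zero after summation over $v$, since the deviations sum to zero. Any other $\nu$ leaves $n^{\operatorname{cyc}(\nu)}$ tuples, where $\operatorname{cyc}(\nu)$ is its number of cycles. The same reasoning applies to the $B$ indices.

Let $c_p$ be the sum of $n^{\operatorname{cyc}(\nu)}$ over the permutations in $S_p$ without fixed points, with $c_0=1$. The expectation of the term has absolute value at most
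$$2e\,t^{p+q}\,\frac{c_p}{p!\binom np}\,\frac{c_q}{q!\binom nq}.$$
The exponential formula for cycles gives
$$\sum_{p\ge0}\frac{c_pt^p}{p!}=\exp\Big(n\sum_{\ell\ge2}\frac{t^\ell}{\ell}\Big)\le e^{nt^2}.$$
Now sum over the $\binom np\binom nq$ choices of positions and over $(p,q)\ne(0,0)$. The total error is at most $2e(e^{2nt^2}-1)\le2e(e^2-1)nt^2$. $\square$
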